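\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sk}{\mathbf{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

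\title{On optimal entropy functionals for hypocoercive BGK models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct quadratic entropy functionals that decay at the exact spectral rate for the linear BGK equation on the circle with continuous velocities. Among all such functionals they have the smallest condition number. The construction works at every temperature except one, at which no such functional exists. We also express the propagator norm through a scalar Volterra operator and, except at low temperatures, find the best multiplicative constant in the decay estimate. Finally, we obtain an optimal entropy for the linearized BGK equation with conserved mass and energy at unit temperature, and we carry its rate over to the nonlinear equation near equilibrium.
\end{abstract}

\section{Introduction}\label{sec:1}

We study the relaxation of solutions $f(x,v,t)$ of the linear BGK equation
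\begin{equation}\label{bgk}
 f_t+v\,f_x=M_T(v)\int_\R f\dd v-f,\qquad x\in\T^1=\R/2\pi\Z,\quad v\in\R,\quad t\ge0,
\end{equation}
where $M_T(v)=(2\pi T)^{-1/2}e^{-v^2/2T}$ and the temperature $T>0$ is fixed. Let $\mathrm d\tilde x=\mathrm dx/2\pi$ and $\HH=L^2(\T^1\times\R;M_T^{-1}\dd\tilde x\dd v)$. We consider initial data $f^I\in\HH$ that are \emph{normalized}, i.e.\ of total mass one. The distance $\|f(t)-M_T\|_\HH$ decays exponentially, although its time derivative vanishes at every local equilibrium. To prove such hypocoercive decay one usually looks for an equivalent Hilbert norm that is strictly dissipated \cite{He,DMS}.

We call a quadratic form $e(f)$ in $f-M_T$ a \emph{quadratic entropy with rate $2\mu$ and condition number $\kappa_+/\kappa_-$} if $0<\kappa_-\le\kappa_+<\infty$ and
\begin{equation}\label{entropy}
 \kappa_-\|f-M_T\|_\HH^2\le e(f)\le\kappa_+\|f-M_T\|_\HH^2,\qquad
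 e(f(t))\le e^{-2\mu t}e(f^I),\quad t\ge0,
\end{equation}
for all normalized $f$ and all normalized solutions. By homogeneity and density it makes no difference whether one also requires $f\ge0$.

For $T=1$, Achleitner, Arnold and Carlen \cite[Theorem 1]{AAC} found a quadratic entropy with rate $0.547592\ldots$ and stated condition number $8$. Their numerical value for the best possible rate was $2\times0.6973$. Their method, extended to several dimensions in \cite{AAC2}, modifies the norm of each Fourier mode on a few Hermite functions. For finitely many velocities the sharp rate can be reached by using all eigenvectors of the generator. As the survey \cite[\S I.2]{ADSW} points out, this is in general not feasible for continuous velocities, and the functionals of \cite{AAC,AAC2} have suboptimal rates. Minimal condition numbers and best multiplicative constants were studied for $2\times2$ systems and the two velocity model in \cite{AAS}. A recent general principle \cite{RG} transfers decay estimates from the lowest Fourier mode to the others, with a loss in the rate.

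The spectrum of \eqref{bgk}, on the other hand, is known. Each nonzero mode has essential spectrum $-1+i\R$ and, below a critical wave number, one real eigenvalue; see Carty \cite{Ca}, Sukhtayev and Zumbrun \cite{SZ}, Kogelbauer \cite{Ko}, and \cite{KK} for the model with five conservation laws. The paper \cite{SZ} also derives decay estimates from a generalized eigenfunction expansion. Thus the number $\lambda$ below, its role as asymptotic rate, and the threshold $T=\pi/2$ are not new. What we add is an entropy that attains this rate, together with the exact value of the least possible condition number.

\begin{theorem}\label{th1}
{\bf [optimal entropy for \eqref{bgk}]}
\begin{enumerate}
\item[(a)] Let $T<\pi/2$, and define $\lambda,c,s\in(0,1)$ by
\begin{equation}\label{lambda}
 \int_0^\infty e^{-(1-\lambda)t-Tt^2/2}\dd t=1,\qquad c=\frac{\lambda(1-\lambda)}{T},\qquad s=\sqrt{1-c^2}.
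\end{equation}
There is a quadratic entropy with
\[
 (1-s)\|f-M_T\|_\HH^2\le e(f)\le(1+s)\|f-M_T\|_\HH^2,\qquad e(f(t))\le e^{-2\lambda t}e(f^I).
\]
No quadratic entropy has a larger rate, and none with rate $2\lambda$ has a condition number below $(1+s)/(1-s)$.
\item[(b)] Let $T>\pi/2$ and $\Gamma=(\sqrt{2T}+\sqrt\pi)/(\sqrt{2T}-\sqrt\pi)$. The largest rate of a quadratic entropy is $2$, and the least condition number at this rate is $\Gamma^2$. Both are attained.
\item[(c)] For $T=\pi/2$, every rate below $2$ is attained, but the rate $2$ is not.
\end{enumerate}
\end{theorem}

For $T=1$ the rate is $2\lambda\approx1.39474$ and the condition number is about $87.8$.

As observed for matrices in \cite{AAS}, even an optimal entropy need not give the best constant in the decay estimate for the original norm. We therefore also consider the propagator norm
\[
 N(t):=\sup\Big\{\frac{\|f(t)-M_T\|_\HH}{\|f^I-M_T\|_\HH}\ :\ f^I\ne M_T\text{ normalized}\Big\}.
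\]

\begin{theorem}\label{th2}
{\bf [propagator norm of \eqref{bgk}]} Let $(\K\xi)(\tau)=\int_0^\tau e^{-T(\tau-\tau')^2/2}\xi(\tau')\dd\tau'$. For all $T,t>0$,
\begin{equation}\label{normformula}
 N(t)=e^{-t}\,\big\|(\II+\K)(\II-\K)^{-1}\big\|_{L^2(0,t)\to L^2(0,t)}.
\end{equation}
\begin{enumerate}
\item[(a)] If $T<\pi/2$ and $\lambda\ge\frac12$, then $\displaystyle\sup_{t\ge0}e^{\lambda t}N(t)=\frac1c=\frac{T}{\lambda(1-\lambda)}$.
\item[(b)] If $T>\pi/2$, then $e^tN(t)$ increases to $\Gamma$ as $t\to\infty$.
\item[(c)] If $T=\pi/2$, then $N(t)\sim2te^{-t}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The condition $\lambda\ge\frac12$ means $T\ge0.667\ldots$. For $T=1$ we get $N(t)\le Ce^{-\lambda t}$ with $C\approx4.738$ and $\lambda\approx0.69737$, and neither number can be improved. For $\lambda<\frac12$ we show only that the supremum in (a) lies in $[1/c,(1+s)/c]$.

Our last result concerns the nonlinear equation
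\begin{equation}\label{nonlin}
 f_t+v\,f_x=M_f-f,\qquad M_f=\frac{\rho_f^{3/2}}{\sqrt{2\pi P_f}}\,e^{-v^2\rho_f/2P_f},\qquad(\rho_f,P_f)=\int_\R(1,v^2)f\dd v,
\end{equation}
and its linearization at $M_1$,
\begin{equation}\label{lin}
 f_t+v\,f_x=M_1\,\Pi(f/M_1)-f .
\end{equation}
In \eqref{lin}, $\Pi$ is the orthogonal projection of $L^2(\R;M_1\dd v)$ onto $\spn\{1,v^2\}$. For these two equations, normalized means $\iint(1,v^2)f\dd v\dd\tilde x=(1,1)$. We work in $\HH_\gamma=H^\gamma(\T^1)\otimes L^2(\R;M_1^{-1}\dd v)$, where the $k$th Fourier mode has the weight $(1+k^2)^\gamma$. For both equations, \cite[Theorem 2]{AAC} gives the entropy decay rate $1/25$. Let
\[
 R(z)=\int_0^\infty e^{-zt-t^2/2}\dd t
\]
denote the Mills ratio.

\begin{theorem}\label{th3}
{\bf [optimal entropy for \eqref{lin}, decay for \eqref{nonlin}]} The equation
\begin{equation}\label{disp}
 (z^4-z^3+2z^2-z+3)\,R(z)=z^3-z^2+z+2
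\end{equation}
has exactly one root $z=1-\lambda_*$ in $(\frac58,\frac23)$. Let $s_*\in(0,1)$ be given by \eqref{cstar} below.
\begin{enumerate}
\item[(a)] For each $\gamma\ge0$ there is a quadratic entropy $e_\gamma$ for \eqref{lin} on $\HH_\gamma$ with
\[
 (1-s_*)\|f-M_1\|_{\HH_\gamma}^2\le e_\gamma(f)\le(1+s_*)\|f-M_1\|_{\HH_\gamma}^2,\qquad e_\gamma(f(t))\le e^{-2\lambda_*t}e_\gamma(f^I).
\]
Its rate is the largest possible, and its condition number is the least possible at this rate.
\item[(b)] For $\gamma>\frac12$ there are $\delta_\gamma,C_\gamma>0$ with the following property. If $f^I$ is normalized and $\|f^I-M_1\|_{\HH_\gamma}<\delta_\gamma$, then the mild solution of \eqref{nonlin} is global and
\[
 e_\gamma(f(t))\le\exp\Big(-2\lambda_*t+C_\gamma\sqrt{e_\gamma(f^I)}\,\min\{t,1\}\Big)\,e_\gamma(f^I),\qquad t\ge0 .
\]
\end{enumerate}
\end{theorem}

Numerically, $2\lambda_*\approx0.7419$ and $s_*\approx0.860$.

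We keep the mode-by-mode strategy of \cite{AAC}, but we deform the norm along the slowest right and left eigenvectors instead of along Hermite functions. The abstract tools are collected in \S\ref{sec:2}. For $\lambda\le\frac12$ this deformation of rank two is already optimal (\S\ref{sec:31}). For $\lambda>\frac12$ we also change the norm on the remaining directions, and the main task is to do so without increasing the condition number (\S\ref{sec:32}--\S\ref{sec:33}). Theorem~\ref{th2} is proved in \S\ref{sec:34}, and Theorem~\ref{th3} in \S\ref{sec:4}.

\section{Lyapunov's direct method for the spatial modes}\label{sec:2}

Let $X$ be the complex space $L^2(\R;M_1\dd v)$, and let $\one\in X$ be the constant function $1$. Inner products are antilinear in the first argument, and $ab^*$ is the operator $g\mapsto\ip bg a$. We write
\[
 f(x,v,t)=M_T(v)\Big(1+\sum_{k\in\Z}g_k\big(v/\sqrt T,t\big)e^{ikx}\Big),\qquad\text{so that}\quad\|f-M_T\|_\HH^2=\sum_k\|g_k\|^2 .
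\]
Both \eqref{bgk} and \eqref{lin} then take the form
\begin{equation}\label{modes}
 \partial_tg_k=(\A_k-\II)g_k,\qquad\A_k=k\Sk+\Pi,\qquad\Sk=-i\sqrt T\,v,
\end{equation}
with $\Pi=\one\one^*$ in the case of \eqref{bgk}. The operator $\Sk$ is skew-adjoint. The reflection $(\J g)(v)=g(-v)$ satisfies $\J\A_k\J=\A_{-k}=\A_k^*$. We abbreviate $\A=\A_1$. Normalization means $\Pi g_0=0$, so $g_0(t)=e^{-t}g_0(0)$.

Fix $\zeta\in[0,1)$. For $k\ne0$ and a bounded self-adjoint operator $\PP$ let
\[
 D_k(\PP)[g]:=\re\ip{g}{\PP(\zeta-\A_k)g},\qquad g\in\dom\Sk .
\]
Then $D_k(\PP)\ge0$ if and only if $e^{-2\zeta t}\ip g{\PP g}$ is nonincreasing along all solutions of $g'=\A_kg$. Suppose that $\PP_0=\II$, that $\kappa_-\II\le\PP_k\le\kappa_+\II$ for all $k$, and that $D_k(\PP_k)\ge0$ for $k\ne0$. Then
\begin{equation}\label{sum}
 e_\gamma(f):=\sum_{k\in\Z}(1+k^2)^\gamma\ip{g_k}{\PP_kg_k},\qquad e:=e_0,
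\end{equation}
is a quadratic entropy with rate $2(1-\zeta)$ and bounds $\kappa_\pm$.

Conversely, take any quadratic entropy with this rate and these bounds; it need not be diagonal in $k$. Its Hermitian extension to complex perturbations satisfies the same inequalities. Restricting it to the invariant subspace $k=1$ gives an operator $\PP$ with $\kappa_-\II\le\PP\le\kappa_+\II$ and $D_1(\PP)\ge0$. Lower bounds on the condition number can therefore be proved on the first mode.

\subsection{Deformations of finite rank}

\begin{lemma}\label{lem:eig}
Assume $\ker(\zeta-\A)=\spn\{u\}$ with $\|u\|=1$. Put $w=\J u$, assume $c:=\ip wu\in(0,1)$, and let $s=\sqrt{1-c^2}$ and $\E=\II-uu^*$.
\begin{enumerate}
\item[(i)] The operator $\PP^\circ:=\II+ww^*-uu^*$ has the eigenvalues $1\pm s$ on $\spn\{u,w\}$ and is the identity on the orthogonal complement. Moreover,
\begin{equation}\label{D0}
 D_1(\PP^\circ)[g]=\zeta\|\E g\|^2-\|\Pi\E g\|^2 .
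\end{equation}
\item[(ii)] No quadratic entropy has a rate above $2(1-\zeta)$. At this rate, $\kappa_+/\kappa_-\ge(1+s)/(1-s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\spn\{u,w\}$ the operator $ww^*-uu^*$ has trace $0$ and determinant $-s^2$. Since $\A^*w=\zeta w$, we have $D_1(ww^*)=0$. Since $(\zeta-\A)g=(\zeta-\A)\E g$, we have $D_1(\E)[g]=\re\ip{\E g}{(\zeta-\A)\E g}$. This is \eqref{D0}.

(ii) The solution of \eqref{modes} with $g_1=\overline{g_{-1}}=e^{-(1-\zeta)t}u$ gives the first claim. For the second, let $D_1(\PP)\ge0$. This nonnegative Hermitian form vanishes at $u$. By the Cauchy--Schwarz inequality, $\ip{\PP u}{(\zeta-\A)g}=0$ for all $g\in\dom\Sk$. Hence $\PP u\in\ker(\zeta-\A^*)=\spn\{w\}$, and so $\ip u{\PP u}=c\|\PP u\|$. Now $(\PP-\kappa_-)(\kappa_+-\PP)\ge0$ gives the Kantorovich inequality
\[
 2\sqrt{\kappa_-\kappa_+}\,\|\PP u\|\le\|\PP u\|^2+\kappa_-\kappa_+\le(\kappa_-+\kappa_+)\,c\,\|\PP u\| .
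\]
Thus $s\le(\kappa_+-\kappa_-)/(\kappa_++\kappa_-)$, as claimed.
\end{proof}

The deformations in \cite{AAC} are proportional to $1/k$. This scaling works, without loss, for every deformation that is odd under $\J$.

\begin{lemma}\label{lem:scale}
Let $\B$ be bounded and self-adjoint, with $\J\B\J=-\B$. If $D_1(\II+\B)\ge0$, then $D_k(\II+\B/k)\ge0$ for all $|k|\ge1$.
\end{lemma}

\begin{proof}
The expression
\[
 D_k(\II+\B/k)[g]=\ip g{(\zeta-\Pi)g}-\re\ip g{\B\Sk g}+\tfrac1k\re\ip g{\B(\zeta-\Pi)g}
\]
is affine in $1/k$. It is nonnegative for $k=1$. For $k=-1$ it equals $D_1(\II+\B)[\J g]\ge0$.
\end{proof}

\subsection{Perturbations of rank one}

In the next two lemmas, $\Sk$ is any skew-adjoint operator on a complex Hilbert space, and $b$ is a vector in that space. The mild solution of
\begin{equation}\label{control}
 g'=\Sk g+\xi(t)\,b,\qquad g(0)=g^I,\qquad\xi\in L^2_{\rm loc}[0,\infty),
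\end{equation}
and its output $\rho=\ip bg$ satisfy
\begin{equation}\label{io}
 \rho=\OO g^I+\K\xi,\qquad\ddt\|g\|^2=2\re\bar\rho\xi .
\end{equation}
Here $(\OO g)(t)=\ip b{e^{t\Sk}g}$, and $\K$ is the Volterra convolution with kernel $\ip b{e^{t\Sk}b}$.

The first lemma is a version of the bounded real lemma of control theory, and $\W$ is the available storage of Willems \cite{Wi}. We need the explicit upper bound on $\W$.

\begin{lemma}\label{lem:store}
Let $\zeta\ge0$ and $0<\theta<1$, and assume $|\ip b{(z-\Sk)^{-1}b}|\le\theta$ for $\re z>\zeta$.
\begin{enumerate}
\item[(i)] There is an operator $0\le\W\le\frac{2\theta}{1-\theta}\II$ such that all solutions of \eqref{control} satisfy
\begin{equation}\label{storage}
 e^{-2\zeta t}\ip{g(t)}{\W g(t)}-\ip{g^I}{\W g^I}\le\int_0^te^{-2\zeta\tau}\big(\theta|\xi|^2-|\rho|^2\big)\dd\tau .
\end{equation}
\item[(ii)] The operator $\PP=\II+\frac2{1-\theta}\W$ satisfies $\II\le\PP\le\big(\frac{1+\theta}{1-\theta}\big)^2\II$, and $e^{-2\zeta t}\ip g{\PP g}$ is nonincreasing along $g'=(\Sk+bb^*)g$.
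\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_\zeta$ be the norm of $L^2(\R^+;e^{-2\zeta t}\dd t)$. By Plancherel's theorem for the Laplace transform, $\|\K\xi\|_\zeta\le\theta\|\xi\|_\zeta$. Put $a=\|1_{(0,t)}\OO g^I\|_\zeta$ and choose $\xi=-\frac1{2\theta}1_{(0,t)}\OO g^I$. By \eqref{io},
\[
 0\le e^{-2\zeta t}\|g(t)\|^2\le\|g^I\|^2+2\re\int_0^te^{-2\zeta\tau}\bar\rho\xi\dd\tau\le\|g^I\|^2-\frac{a^2}\theta+\frac{a^2}{2\theta}.
\]
Letting $t\to\infty$ gives $\|\OO g^I\|_\zeta^2\le2\theta\|g^I\|^2$. Now define
\[
 \ip g{\W g}:=\sup_{\|\xi\|_\zeta<\infty}\big(\|\OO g+\K\xi\|_\zeta^2-\theta\|\xi\|_\zeta^2\big).
\]
Since $\|\K\|^2\le\theta^2<\theta$, completing the square gives
\[
 \W=\OO^*\big(\II-\theta^{-1}\K\K^*\big)^{-1}\OO,\qquad\text{hence}\quad0\le\W\le\tfrac{2\theta}{1-\theta}\,\II .
\]
In the supremum for $g^I$, use the given $\xi$ on $(0,t)$ and optimize only on $(t,\infty)$. This yields \eqref{storage}. Part (ii) follows from \eqref{storage} and \eqref{io} with $\xi=\rho$.
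\end{proof}

\begin{lemma}\label{lem:norm}
For $t>0$, $\ \|e^{t(\Sk+bb^*)}\|=\|(\II+\K)(\II-\K)^{-1}\|_{L^2(0,t)\to L^2(0,t)}$.
\end{lemma}

\begin{proof}
We work in the unweighted space $L^2(0,t)$. For $\xi=\rho$, \eqref{io} gives $\rho=\mathbf G g^I$ with $\mathbf G=(\II-\K)^{-1}\OO$, and $\|g(t)\|^2=\|g^I\|^2+2\|\mathbf Gg^I\|^2$. Therefore
\[
 \|e^{t(\Sk+bb^*)}\|^2=1+2\|\mathbf G\|^2=\|\II+2\mathbf G\mathbf G^*\| .
\]
The operator $\OO\OO^*$ has the kernel $\ip b{e^{(\tau-\tau')\Sk}b}$, so $\OO\OO^*=\K+\K^*$. Consequently
\[
 \II+2\mathbf G\mathbf G^*=(\II-\K)^{-1}(\II+\K)(\II+\K^*)(\II-\K^*)^{-1}.\qedhere
\]
\end{proof}

\noindent\underline{Remark:}
With $m(z)=\ip b{(z-\Sk)^{-1}b}$, the operator in Lemma~\ref{lem:norm} has the symbol $(1+m)/(1-m)$. This is the reciprocal of the characteristic function of the dissipative operator $-\Sk-bb^*$. Lemma~\ref{lem:store}(ii) and Lemma~\ref{lem:norm} are thus quantitative, time domain relatives of the Sz.-Nagy--Foia\c s similarity criterion \cite{NF}. That theory was applied to transport equations by Romanov \cite{Ro}, who relates the growth of the semigroup to spectral singularities. Theorem~\ref{th2}(c) is an instance of this phenomenon.

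\section{The linear BGK model}\label{sec:3}

In this section $\Pi=\one\one^*$, and
\[
 K(t):=\ip\one{e^{t\Sk}\one}=e^{-Tt^2/2},\qquad m(z):=\ip\one{(z-\Sk)^{-1}\one}=\int_0^\infty e^{-zt}K(t)\dd t\quad(\re z>0).
\]
For the mode $k$, the kernel $K(t)$ is replaced by $K(kt)$. The proofs use only two values of the Mills ratio,
\begin{equation}\label{values}
 R(\tfrac58)=0.8105\ldots>0.81,\qquad R(\tfrac23)=0.7904\ldots<0.8 .
\end{equation}
They follow from the series $R(z)=\sqrt{\pi/2}\,e^{z^2/2}-\sum_{j\ge0}z^{2j+1}/(2j+1)!!$.

\subsection{The slow eigenvector and the case $\lambda\le\frac12$}\label{sec:31}

Let $T<\pi/2$. On $[0,1]$ the function $m$ decreases strictly from $\sqrt{\pi/2T}>1$ to $m(1)<1$. So there is a unique $\zeta=1-\lambda\in(0,1)$ with $m(\zeta)=1$, and $\zeta$ decreases strictly in $T$. The function
\[
 p(t):=e^{-\zeta t}K(t)
\]
is a decreasing probability density on $\R^+$ with $p(0)=1$. Let $\sigma$ be its mean and $V$ its variance. Integrating $-p'=(\zeta+Tt)p$ against $1$ and $t$ gives
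\begin{equation}\label{moments}
 \sigma=\frac\lambda T,\qquad V=\frac{1-\sigma}T=\frac{\sigma(1-\sigma)}\lambda .
\end{equation}
In particular $0<\sigma<1$, and the constant in \eqref{lambda} is $c=\zeta\sigma\in(0,1)$.

The equation $\A u=\zeta u$ reads $(\zeta+i\sqrt Tv)u=\ip\one u$. Its solutions are the multiples of
\[
 u=\frac{\sqrt\zeta}{\zeta+i\sqrt Tv},\qquad\text{and}\quad w=\J u=\bar u .
\]
We have
\begin{equation}\label{uw}
 \|u\|^2=m(\zeta)=1,\qquad\ip\one u=\ip\one w=\sqrt\zeta,\qquad\ip wu=-\zeta m'(\zeta)=c .
\end{equation}
Hence Lemma~\ref{lem:eig}(ii) proves both optimality claims of Theorem~\ref{th1}(a). It remains to find, for $k\ne0$, operators with
\begin{equation}\label{goal}
 (1-s)\II\le\PP_k\le(1+s)\II,\qquad D_k(\PP_k)\ge0 .
\end{equation}

Since $\|\E\one\|^2=1-\zeta$, formula \eqref{D0} gives $D_1(\PP^\circ)[g]\ge(2\zeta-1)\|\E g\|^2$. If $\zeta\ge\frac12$, Lemma~\ref{lem:scale} therefore shows that \eqref{goal} holds with
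\[
 \PP_k=\II+\tfrac1k(ww^*-uu^*).
\]
For the remaining case we need two rough bounds.

\begin{lemma}\label{lem:rough}
If $\zeta\le\frac12$, then $\sqrt T>\frac45$ and $\sigma<\frac45$.
\end{lemma}

\begin{proof}
We have $m(z)=R(z/\sqrt T)/\sqrt T$. So the temperature $T_0=R(\frac58)^2$ has $\zeta_0=\frac58R(\frac58)$. By \eqref{values}, $\zeta_0>\frac12$ and $\sigma_0=(1-\zeta_0)/T_0<\frac45$. From $\zeta<\zeta_0$ we get $T>T_0>(\frac45)^2$. The ratio of the two probability densities is
\[
 p(t)/p_0(t)=\exp\big((\zeta_0-\zeta)t-(T-T_0)t^2/2\big).
\]
It exceeds $1$ on an interval $(0,t_0)$ and is below $1$ for $t>t_0$. Thus $\sigma-\sigma_0=\int_0^\infty(t-t_0)(p-p_0)\dd t<0$.
\end{proof}

\subsection{The lowest mode for $\lambda>\frac12$}\label{sec:32}

Now let $0<\zeta<\frac12$. Put
\[
 q=\frac{w-cu}s,\qquad Y=\{u,w\}^\perp,\qquad\theta=\frac{1-c}{1+c}.
\]
Then $\{u,q\}$ is an orthonormal basis of $Y^\perp$. Let $b$ be the orthogonal projection of $\one$ onto $Y$. By \eqref{uw},
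\begin{equation}\label{one}
 \one=\sqrt\zeta\,u+aq+b,\qquad a=\frac{\sqrt\zeta\,(1-c)}s,\qquad\|b\|^2=1-\frac{2\zeta}{1+c}.
\end{equation}
We keep $\PP^\circ$ on $Y^\perp$ and make the ansatz
\begin{equation}\label{ansatz}
 \PP_1=(ww^*+qq^*)\oplus\Q\quad\text{on }Y^\perp\oplus Y,\qquad c^2\,\II\le\Q\le\II .
\end{equation}
Since $c^2=(1-s)(1+s)\ge1-s$, any such $\PP_1$ satisfies the bounds in \eqref{goal}.

Let $\Sk_Y$ be the compression of $\Sk$ to $Y$, with domain $Y\cap\dom\Sk$. As $u,w\in\dom\Sk$, the off-diagonal blocks of $\Sk$ are bounded, and so $\Sk_Y$ is skew-adjoint. From
\begin{equation}\label{Suw}
 \Sk u=\zeta u-\sqrt\zeta\,\one,\qquad\Sk w=-\zeta w+\sqrt\zeta\,\one
\end{equation}
we obtain $\A w=-\zeta w+2\sqrt\zeta\,\one$ and $\A^*q=\zeta q-\frac{2c\sqrt\zeta}s(aq+b)$.

Write a classical solution of $g'=\A g$ as $g=yu+\eta q+h$ with $h\in Y$, and put $\rho=\ip bh$. Then
\begin{equation}\label{reduced}
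 h'=\Sk_Yh+\xi b\quad\text{with}\quad\xi:=\rho+\frac{2\sqrt\zeta}s\,\eta,\qquad\eta'=\zeta\eta-\frac{2c\sqrt\zeta}s(a\eta+\rho).
\end{equation}
Here $a\eta+\rho=\frac12\big((1-c)\xi+(1+c)\rho\big)$. Hence
\begin{equation}\label{balance}
 \Big(\ddt-2\zeta\Big)|\eta|^2=-c\Big[(1-c)|\xi|^2-(1+c)|\rho|^2+2c\re\bar\rho\xi\Big],\qquad\ddt\|h\|^2=2\re\bar\rho\xi .
\end{equation}
The quantity $e^{-2\zeta t}|\ip wg|^2$ is constant. So we must choose $\Q$ such that $e^{-2\zeta t}\big(|\eta|^2+\ip h{\Q h}\big)$ is nonincreasing.

\medskip\noindent\underline{Case 1: $\frac25\le\zeta<\frac12$.}
Take $\Q=c\,\II$. By \eqref{balance},
\[
 \Big(\ddt-2\zeta\Big)\big(|\eta|^2+c\|h\|^2\big)=-c\Big[(1-c)|\xi-\rho|^2+2\zeta\|h\|^2-2|\rho|^2\Big].
\]
This is nonpositive if $\|b\|^2\le\zeta$, which by \eqref{one} means $c\lambda\le3\zeta-1$. Lemma~\ref{lem:rough} gives $c\lambda=\sigma\zeta(1-\zeta)\le\frac15\le3\zeta-1$, as required.

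\medskip\noindent\underline{Case 2: $0<\zeta<\frac25$.}
This case contains $T=1$. It rests on the following estimate.

\begin{lemma}\label{lem:key}
If $0<\zeta<\frac25$, then $\mu(z):=\ip b{(z-\Sk_Y)^{-1}b}$ satisfies $|\mu(z)|\le\theta$ for $\re z\ge\zeta$.
\end{lemma}

\begin{proof}
The function $\mu$ is holomorphic and bounded on $\re z\ge\zeta$. By the Phragm\'en--Lindel\"of principle and continuity, it suffices to consider $z=\zeta+i\omega$ with $\omega\in\R\setminus\{0\}$.

\emph{Step 1: a formula for $\mu$.} Write $m=m(z)$ and
\[
 n=\frac{1-m}{z-\zeta},\qquad\tilde n=\frac{1+m}{z+\zeta},\qquad r=(z-\Sk)^{-1}\one=\alpha u+\beta w+h,\quad h\in Y .
\]
Partial fractions give $\ip wr=\sqrt\zeta\,n$ and $\ip ur=\sqrt\zeta\,\tilde n$. Therefore
\[
 \alpha+\beta=\frac{\sqrt\zeta\,(n+\tilde n)}{1+c},\qquad\beta-\alpha=\frac{\sqrt\zeta\,(n-\tilde n)}{1-c}.
\]
Projecting $(z-\Sk)r=\one$ onto $Y$ and using \eqref{Suw}, we find $(z-\Sk_Y)h=\big(1+\sqrt\zeta(\beta-\alpha)\big)b$. Also $\ip bh=\ip\one h=m-\sqrt\zeta(\alpha+\beta)$. Together these give
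\[
 F_1\,\mu(z)=\theta F_2,\qquad F_1:=1-c+\zeta(n-\tilde n),\qquad F_2:=(1+c)m-\zeta(n+\tilde n).
\]
It remains to prove $|F_1|>|F_2|$.

\emph{Step 2: an identity.} We have $F_1-F_2=(z+\zeta)(n-c\tilde n)$ and $F_1+F_2=(z-\zeta)(\tilde n-cn)$. Hence
\[
 |F_1|^2-|F_2|^2=\omega^2\Big[(1+c^2)\re(n\bar{\tilde n})-c\big(|n|^2+|\tilde n|^2\big)\Big]+2\zeta\omega(1-c^2)\im(n\bar{\tilde n}).
\]
Put $U=1-|m|^2$, $\nu=\re n=-(\im m)/\omega$ and $Z=4\zeta^2+\omega^2$. Then
\[
 Z\,n\bar{\tilde n}=(U+2i\omega\nu)\Big(1-\frac{2i\zeta}\omega\Big),\qquad Z\big(|n|^2+|\tilde n|^2\big)=4\zeta^2|n|^2+4-2U .
\]
Substituting, we obtain
\begin{equation}\label{identity}
 \frac{Z}{4\omega^2}\big(|F_1|^2-|F_2|^2\big)=\frac{(1+c)^2}4U+2\zeta\nu-c-c\zeta^2|n|^2-(1-c^2)\zeta^2\frac U{\omega^2}.
\end{equation}

\emph{Step 3: positivity.} The number $m=\int_0^\infty e^{-i\omega t}p(t)\dd t$ is the Fourier transform of a probability density with mean $\sigma$ and variance $V$. So
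\[
 0\le U\le1,\qquad|n|\le\sigma,\qquad U=\iint\big(1-\cos\omega(t-t')\big)p(t)p(t')\dd t\dd t'\le V\omega^2 .
\]
The function $-p'$ is also a probability density, and its Fourier transform is $1-i\omega m$. The inequality $|1-i\omega m|^2\le1$ says that $2\nu\ge|m|^2=1-U$. Thus \eqref{identity} is at least
\[
 \Phi(U):=\tfrac14(1+c)^2U+\zeta(1-U)-c-c^3-\zeta^2V .
\]
As $\Phi$ is affine, it suffices to check $U=1$ and $U=0$. We use \eqref{moments} together with $\zeta<\frac25$, $\lambda>\frac35$, $\sigma<\frac45$ and $c<0.32$:
\begin{align*}
 \Phi(1)&=\tfrac14(1-c)^2-c^3-\zeta^2\sigma(1-\sigma)/\lambda\ \ge\ 0.1156-0.0328-\tfrac1{15}\ >0,\\
 \Phi(0)/\zeta&=(1-\sigma)(1-c/\lambda)-\sigma c^2\ \ge\ \tfrac15\cdot\tfrac7{15}-0.082\ >0.\qedhere
\end{align*}
\end{proof}

We may now apply Lemma~\ref{lem:store}(i) to $\Sk_Y$ and $b$. It gives an operator $\W$ on $Y$ with $0\le\W\le\frac{2\theta}{1-\theta}\II=\frac{1-c}c\II$. Hence
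\[
 \Q:=c^2\,\II+c(1+c)\W
\]
satisfies the bounds in \eqref{ansatz}. By \eqref{balance},
\[
 \Big(\ddt-2\zeta\Big)\big(|\eta|^2+c^2\|h\|^2\big)\le-c(1+c)\big(\theta|\xi|^2-|\rho|^2\big).
\]
Multiply by $e^{-2\zeta t}$, integrate, and add $c(1+c)$ times \eqref{storage} for the first equation in \eqref{reduced}. The right-hand sides cancel. Thus $e^{-2\zeta t}\big(|\eta|^2+\ip h{\Q h}\big)$ is nonincreasing.

In both cases \eqref{goal} holds for $k=1$. It holds for $k=-1$ with $\PP_{-1}=\J\PP_1\J$.

\subsection{Higher modes and higher temperatures}\label{sec:33}

Let $0<\zeta<\frac12$, $|k|\ge2$ and $\re z>\zeta$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:rough},
\[
 |\ip\one{(z-k\Sk)^{-1}\one}|^2\le\Big(\int_0^\infty e^{-\zeta t}K(2t)\dd t\Big)^2=\frac{m(\zeta/2)^2}4\le\frac{m(0)m(\zeta)}4<\frac5{16}\sqrt{\frac\pi2}<\frac37<\theta .
\]
The last step uses $c<\frac25$. So Lemma~\ref{lem:store}(ii) applies to $k\Sk$ and $\one$, with $\sqrt\theta$ in place of $\theta$. Since $2\sqrt\theta/(1+\theta)=s$, we have
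\[
 \Big(\frac{1+\sqrt\theta}{1-\sqrt\theta}\Big)^2=\frac{1+s}{1-s}.
\]
Multiplying the operator from that lemma by $1-s$ gives $\PP_k$ with \eqref{goal}. This completes the proof of Theorem~\ref{th1}(a).

For $T>\pi/2$ we apply Lemma~\ref{lem:store}(ii) to all modes $k\ne0$, with $\zeta=0$ and $\theta=m(0)=\sqrt{\pi/2T}$. This gives an entropy with rate $2$ and condition number $\Gamma^2$. For $T=\pi/2$ we take any $\zeta\in(0,1)$ and $\theta=m(\zeta)<1$, and obtain the rate $2(1-\zeta)$. Finally, \eqref{entropy} implies $N(t)^2\le(\kappa_+/\kappa_-)e^{-2\mu t}$. So the remaining claims of Theorem~\ref{th1}(b),(c) follow from Theorem~\ref{th2}(b),(c), which we prove next.

\subsection{The propagator norm}\label{sec:34}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\K_k$ be the Volterra convolution with kernel $K(k\,\cdot)$. By Lemma~\ref{lem:norm}, $\|e^{t\A_k}\|$ is the norm of $\II+2\sum_{j\ge1}\K_k^j$ on $L^2(0,t)$. The kernels are nonnegative and decrease with $|k|$. So for $k\ne0$ this norm is largest at $k=\pm1$, and it is at least $1$. Since $g_0(t)=e^{-t}g_0(0)$, we conclude that $N(t)=e^{-t}\|e^{t\A}\|$. This is \eqref{normformula}.

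(a) We first prove the lower bound, for any $T<\pi/2$. For real $z>\zeta$ and $r=(z-\Sk)^{-1}\one$,
\[
 (z-\A)^{-1}=(z-\Sk)^{-1}+\frac{r\,(\J r)^*}{1-m(z)} .
\]
Hence $(z-\zeta)(z-\A)^{-1}\to uw^*/c$ in norm as $z\downarrow\zeta$. A bound $\|e^{t\A}\|\le Ce^{\zeta t}$ implies $\|(z-\zeta)(z-\A)^{-1}\|\le C$, and so $C\ge1/c$. In the other direction, Theorem~\ref{th1}(a) always allows $C=(1+s)/c$.

Now let $\zeta\le\frac12$, and put $\tilde K(t)=\int_0^\infty e^{-\zeta\tau}K(t+\tau)\dd\tau$. Its Laplace transform is $n(z)=(1-m(z))/(z-\zeta)$, with $n(\zeta)=\sigma$. From $K(t+\tau)\le K(t)K(\tau)$ we get $\tilde K\le K$. Hence $\ell:=m-2\zeta n$ is the Laplace transform of a nonnegative function, and $\ell(\zeta)=1-2c<1$. Since $1-\ell=(z+\zeta)n$,
\begin{equation}\label{factor}
 \frac{1+m}{1-m}=\frac{z+\zeta}{z-\zeta}\cdot\frac{1+m}{1-\ell}.
\end{equation}
By the geometric series, the second factor is the Laplace transform of a nonnegative measure $\chi$ on $[0,\infty)$, and
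\[
 \int e^{-\zeta\tau}\dd\chi(\tau)=\frac{1+m(\zeta)}{1-\ell(\zeta)}=\frac1c .
\]
The causal convolution with symbol $(z+\zeta)/(z-\zeta)$ has norm $e^{\zeta t}$ on $L^2(0,t)$. This is Lemma~\ref{lem:norm} for the space $\C$ with $\Sk=0$ and $b=\sqrt\zeta$. After composition with a delay by $\tau<t$, its norm on $L^2(0,t)$ is $e^{\zeta(t-\tau)}$. Thus \eqref{factor} and Minkowski's inequality give
\[
 \|e^{t\A}\|\le\int_{[0,t)}e^{\zeta(t-\tau)}\dd\chi(\tau)\le\frac{e^{\zeta t}}c .
\]

(b) Here $\int_0^\infty K=m(0)<1$. So $\II+2\sum_{j\ge1}\K^j$ is the convolution with a nonnegative measure of total mass $(1+m(0))/(1-m(0))=\Gamma$. Its norm on $L^2(0,t)$ is nondecreasing in $t$ and at most $\Gamma$. Testing with constant functions shows that it tends to $\Gamma$.

(c) Here $K$ is a decreasing probability density with mean $1/T=2/\pi$. By the key renewal theorem \cite[\S XI.1]{Fe}, the kernel of $\sum_{j\ge1}\K^j$ tends to $\pi/2$, the reciprocal of this mean. By Young's inequality, $\II+2\sum_{j\ge1}\K^j$ therefore differs by $o(t)$ in norm from $\pi$ times the integration operator on $L^2(0,t)$. The integration operator has norm $2t/\pi$.
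\end{proof}

\noindent\underline{Remark:}
Lemma~\ref{lem:norm} involves only the scalar kernel. For the linear BGK equation on a flat torus of any dimension, the mode with wave vector $k$ has the kernel $e^{-T|k|^2t^2/2}$. So Theorem~\ref{th2} holds there as well, with $T$ replaced by $T\min_{k\ne0}|k|^2$.

\section{BGK models with conserved mass and energy}\label{sec:4}

\subsection{The linearized equation}

We now prove Theorem~\ref{th3}(a). Here $\Sk=-iv$, and $\Pi$ projects onto $\spn\{1,v^2\}$.

For $z>0$, the solutions of $\A u=zu$ are the functions $u=(\alpha+\beta v^2)/(z+iv)$ with $\Pi u=\alpha+\beta v^2$. The integrals $I_j=\int v^{2j}(z+iv)^{-1}M_1\dd v$ are
\[
 I_0=R(z),\qquad I_1=z-z^2R(z),\qquad I_2=z-z^3+z^4R(z).
\]
Testing the condition on $\Pi u$ with $1$ and $v^2$ gives
\[
 \begin{pmatrix}I_0-1&I_1-1\\ I_1-1&I_2-3\end{pmatrix}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=0 .
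\]
The determinant is the right side of \eqref{disp} minus the left side. By \eqref{values} it is negative at $z=\frac58$ and positive at $z=\frac23$.

Let $\zeta=1-\lambda_*$ be any root in between. Since $I_0<1$, the eigenspace is one-dimensional. Eliminating $R(\zeta)$ by \eqref{disp}, we find $\beta=-r\alpha$ with
\[
 r=\frac{1-I_0}{1-I_1}=\frac{\zeta^2-\zeta+1}{\zeta^2-\zeta+3}\in(0.27,\,0.28).
\]
Let $u$ be the normalized eigenvector with $\alpha>0$, let $w=\J u$, and define
\begin{equation}\label{cstar}
 c_*:=\ip wu=\int_\R\frac{(1-rv^2)^2}{(\zeta+iv)^2}M_1\dd v\ \Big/\int_\R\frac{(1-rv^2)^2}{\zeta^2+v^2}M_1\dd v,\qquad s_*:=\sqrt{1-c_*^2}.
\end{equation}
Since $\zeta=\re\ip u{\A u}=\|\Pi u\|^2$, we can write $\Pi u=\sqrt\zeta\,\varphi$ with $\|\varphi\|=1$.

The form \eqref{D0} is negative on the direction in the range of $\Pi$ that is orthogonal to $\varphi$. We repair this by a second $2\times2$ block, in the spirit of \cite[\S4.4]{AAC}. Let $\psi_0$ be the unit vector in this direction, obtained by normalizing $\psi=\sqrt2\,r+(1-r)(v^2-1)/\sqrt2$. The moments $n_j=\|v^j\psi\|^2$ are
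\[
 n_0=1-2r+3r^2,\qquad n_1=5-6r+3r^2,\qquad n_2=39-54r+21r^2 .
\]
All three decrease on $[0.27,0.28]$, so $n_0<0.679$, $n_1>3.555$ and $n_2<25.96$. Therefore
\begin{equation}\label{omega}
 \omega^2:=\|v\psi_0\|^2=\frac{n_1}{n_0}>5,\qquad\vartheta^2:=\frac{n_0n_2}{n_1^2}-1<\frac25 ,
\end{equation}
where we take $\omega,\vartheta>0$. Define $\psi_1$ and $\psi_2$ by
\begin{equation}\label{psi}
 \Sk\psi_0=\omega\psi_1,\qquad\Sk\psi_1=-\omega\psi_0+\omega\vartheta\,\psi_2 .
\end{equation}
Then $\psi_0,\psi_1,\psi_2$ are orthonormal. The function $\psi_1$ is odd, and the other two are even.

\begin{lemma}\label{lem:lin}
We have $0<c_*<1$. The operator
\[
 \B:=ww^*-uu^*-\frac1{2\omega}\big(\psi_0\psi_1^*+\psi_1\psi_0^*\big)
\]
satisfies $\J\B\J=-\B$, $\|\B\|=s_*$ and $D_1(\II+\B)\ge0$.
\end{lemma}

\begin{proof}
The relation $\J\B\J=-\B$ follows from the parities. We have $\ip{\psi_0}u=\ip{\psi_0}{\Pi u}=0$ and $\Sk u=\zeta u-\sqrt\zeta\,\varphi$. So $\Sk$ maps any polynomial orthogonal to $u$ and $\varphi$ into $u^\perp$. Applying this to $\psi_0$ and then to $\psi_1$ shows that all three $\psi_j$ are orthogonal to $u$. By parity they are also orthogonal to $w$. Hence $\|\B\|=\max\{s_*,1/(2\omega)\}$.

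The even and odd parts of $u$ satisfy $\|u_{\rm e}\|^2=(1+c_*)/2$ and $\|u_{\rm o}\|^2=(1-c_*)/2$. From $\|u_{\rm e}\|^2\ge\|\Pi u\|^2=\zeta>\frac12$ we get $c_*>0$. The trace of $\Pi v^2\Pi$ is $1+5$, so $\|v\varphi\|^2=6-\omega^2<1$. Thus
\[
 \lambda_*\sqrt\zeta=|\ip\varphi{\Sk u}|=|\ip{v\varphi}{u_{\rm o}}|\le\|u_{\rm o}\| .
\]
It follows that $c_*<1$ and $s_*=2\|u_{\rm e}\|\|u_{\rm o}\|\ge2\zeta\lambda_*>\frac49>\frac1{2\omega}$. So $\|\B\|=s_*$.

Now let $g\in\dom\Sk$, $y_j=\ip{\psi_j}g$ and $\delta=\zeta-\frac12>\frac18$. Write $\E g=y_0\psi_0+y_1\psi_1+h$ with $h\perp u,\psi_0,\psi_1$. Then $|\ip\varphi h|^2\le\|\E\varphi\|^2\|h\|^2=(1-\zeta)\|h\|^2$ and $\|h\|\ge|y_2|$. So \eqref{D0} gives
\[
 D_1(\PP^\circ)[g]\ge(\zeta-1)|y_0|^2+\zeta|y_1|^2+2\delta|y_2|^2 .
\]
By \eqref{psi},
\[
 \ip{\psi_0}{(\zeta-\A)g}=(\zeta-1)y_0+\omega y_1,\qquad\ip{\psi_1}{(\zeta-\A)g}=\zeta y_1-\omega y_0+\omega\vartheta y_2 .
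\]
Hence the last term of $\B$ contributes
\[
 \tfrac12|y_0|^2-\tfrac12|y_1|^2-\tfrac\delta\omega\re\bar y_0y_1-\tfrac\vartheta2\re\bar y_0y_2
\]
to $D_1(\II+\B)[g]$. We add the two contributions and minimize over $y_1$ and $y_2$:
\begin{align*}
 D_1(\II+\B)[g]&\ge\delta\big(|y_0|^2+|y_1|^2+2|y_2|^2\big)-\frac\delta\omega|y_0||y_1|-\frac\vartheta2|y_0||y_2|\\
 &\ge\delta\Big(1-\frac1{4\omega^2}-\frac{\vartheta^2}{32\delta^2}\Big)|y_0|^2 .
\end{align*}
By \eqref{omega}, the last bracket exceeds $1-\frac1{20}-\frac45>0$.
\end{proof}

By Lemmas~\ref{lem:lin} and~\ref{lem:scale}, the functional \eqref{sum} with $\PP_k=\II+\B/k$ for $k\ne0$ has the rate $2\lambda_*$ and the bounds $1\pm s_*$. Both are optimal by Lemma~\ref{lem:eig}(ii). In particular $2(1-\zeta)$ is the largest rate for every root $\zeta\in(\frac58,\frac23)$ of \eqref{disp}, so there is only one such root. This proves Theorem~\ref{th3}(a).

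\medskip\noindent\underline{Remark:}
One can give up part of the rate to lower the condition number. We have $\|e^{t\A_k}\|\le e^t$ and $\|\PP_k^{1/2}e^{t\A_k}\PP_k^{-1/2}\|\le e^{\zeta t}$. By the three lines theorem, replacing $\PP_k$ by $\PP_k^\alpha$ with $0<\alpha<1$ multiplies the rate by $\alpha$ and raises the condition number to the power $\alpha$. For \eqref{bgk} with $T=1$, the choice $\alpha=0.46$ gives a rate of about $0.64$ with a condition number below $8$. For \eqref{lin}, $\alpha=\frac14$ gives a rate of about $0.185$ with a condition number below $2$. So the rates of \cite[Theorems 1 and 2]{AAC} are improved also within the equivalence constants stated there.

\subsection{Local asymptotic stability}

For Theorem~\ref{th3}(b) we use the perturbation argument of \cite[\S4.5]{AAC}, arranged so that no part of the rate is lost. The function
\[
 M_f/M_1=\rho_f^{3/2}P_f^{-1/2}\exp\big(\tfrac12v^2(1-\rho_f/P_f)\big)
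\]
depends holomorphically on $(\rho_f,P_f)$ near $(1,1)\in\C^2$, with values in $X$. So it has a power series in $\rho_f-1$ and $P_f-1$ that converges absolutely in $X$. The terms of order at most one add up to $\Pi(f/M_1)$. By the Cauchy--Schwarz inequality,
\[
 \|\rho_f-1\|_{H^\gamma}\le\|f-M_1\|_{\HH_\gamma},\qquad\|P_f-1\|_{H^\gamma}\le\sqrt3\,\|f-M_1\|_{\HH_\gamma}.
\]
For $\gamma>\frac12$ the space $H^\gamma(\T^1)$ is a Banach algebra. Hence, on a small ball around $M_1$ in $\HH_\gamma$, the remainder $\mathcal R_f=M_f-M_1\Pi(f/M_1)$ is Lipschitz in $f$ and satisfies
\[
 \|\mathcal R_f\|_{\HH_\gamma}\le C\|f-M_1\|_{\HH_\gamma}^2 .
\]
Moreover $\int(1,v^2)\mathcal R_f\dd v=0$. So \eqref{nonlin} has a unique mild solution for as long as it stays in this ball, and this solution is normalized.

Let $y(t)=\sqrt{e_\gamma(f(t))}$, which is a norm of $f(t)-M_1$. Duhamel's formula and Theorem~\ref{th3}(a) give
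\[
 e^{\lambda_*t}y(t)\le y(0)+C'\int_0^te^{-\lambda_*\tau}\big(e^{\lambda_*\tau}y(\tau)\big)^2\dd\tau ,
\]
where $C'$ depends only on $\gamma$. Assume $C'y(0)\le\lambda_*/2$. Comparison with the corresponding ODE yields
\[
 e^{\lambda_*t}y(t)\le\frac{y(0)}{1-C'y(0)(1-e^{-\lambda_*t})/\lambda_*}\le y(0)\exp\Big(\frac{2C'}{\lambda_*}\,y(0)\min\{t,1\}\Big).
\]
In particular $y(t)\le2y(0)$. If $\delta_\gamma$ is small enough, the solution therefore never leaves the ball and is global. Squaring the last inequality proves Theorem~\ref{th3}(b) with $C_\gamma=4C'/\lambda_*$. \qed

\end{document}
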